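# A short proof of Chan's theorem on Deligne–Lusztig spaces for division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan showed that, for a primitive character, the homology of Lusztig's space for a $p$-adic division algebra lies in one degree and realizes the local Langlands and Jacquet–Langlands correspondences. We give a short proof, uniform in the characteristic, the Hasse invariant and the level. One commutator identity shows that the generic part of the cohomology of $T^F\backslash(X\times X)$ is the generic part of the regular bimodule. Irreducibility and concentration in one degree follow together. We also correct the degree stated in the 2015 preprint for invariants $k/n$ with $k>1$.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a non-Archimedean local field with uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $\breve K$ be its completed maximal unramified extension, with Frobenius $\varphi$. Let $L/K$ be unramified of degree $n\ge2$, and put $U_L^0=\mathcal O_L^\times$ and $U_L^j=1+\pi^j\mathcal O_L$ for $j\geq 1$. Representations and cohomology have coefficients in $\overline{\mathbb Q}_\ell$, with $\ell\ne p$.

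Fix $k\ge1$ prime to $n$. On $A=M_n(\breve K)$, with matrix units $E_{ij}$, define
$$F(a)=\varpi^{-1}\varphi(a)\varpi,\qquad \varpi=E_{12}+\dots+E_{n-1,n}+\pi^kE_{n1}.$$
Then $D=A^F$ is the division algebra of invariant $k/n$. It contains $\varpi$, and it contains $L$ as the matrices $\operatorname{diag}(a,\varphi(a),\dots,\varphi^{n-1}(a))$. Lusztig's space [L79], in the model used in [B12] and [C15, §7.1] to define its homology, is
$$X=\{x\in \mathrm{GL}_n(\breve K): F(x)x^{-1}\in\mathbf Y\},\qquad \mathbf Y=1+\sum_{j\ge2}\breve KE_{1j}.$$
Here $\mathbf Y=U\cap F(U^-)$, where $U$ and $U^-$ are the upper and lower unitriangular groups. An element $(t,\delta)\in L^\times\times D^\times$ acts by $x\mapsto tx\delta$. The $D^\times$-representations $H_i(X)[\theta]$ are defined in §2.

A character $\theta$ of $L^\times$ is *primitive of level* $h\ge1$ if it is trivial on $U_L^h$ and its conjugates $\theta^\gamma$, for $\gamma\in\operatorname{Gal}(L/K)$, are pairwise distinct on $U_L^{h-1}$.

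Let $\xi$ be the unramified character of $L^\times$ with $\xi(\pi)=(-1)^{n-1}$. For any $\theta$ with trivial Galois stabilizer, let $\pi_\theta$ be the representation of $\mathrm{GL}_n(K)$ with Langlands parameter $\operatorname{Ind}_{W_L}^{W_K}(\xi\theta)$. Let $\rho_\theta$ be its Jacquet–Langlands transfer to $D^\times$. Both have central character $\theta|_{K^\times}$.

**Theorem A.** *For all $K$, $n$, $k$ and every primitive $\theta$ of level $h$,*
$$H_i(X)[\theta]\cong\begin{cases}\rho_\theta& \text{if } i=(n-1)(h-1),\\ 0&\text{otherwise.}\end{cases}$$

This is the Main Theorem of [C15], with one necessary correction. The May 2015 preprint gives the degree as $(n-1)(h-k)^+$, where $m^+=\max(m,0)$. That agrees with Theorem A when $k=1$ or $h=1$. It is incorrect otherwise, because the order used there as the ring of integers of $D$ is not maximal. Section 5 justifies this. It also shows that our proof gives Chan's finite-level theorem for the smaller order, with her degree $(n-1)(h-k)^+$.

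### 1.2. Previous work

For $k=1$, Lusztig [L79] treated the alternating sum of the homology groups, and Boyarchenko [B12] treated level at most $2$ using work of Boyarchenko and Weinstein [BW16]. Chan treated $n=2$ in equal characteristic [C14], and then all primitive characters [C15]. Her proof has four parts:

1. a classification of the relevant representations of a finite unipotent group, in two parity cases;
2. explicit equations indexed by juggling sequences, in equal and in mixed characteristic;
3. an inductive elimination of variables;
4. in one parity case, the cohomology of an Artin–Schreier sheaf on a line.

Later results are more general. Chan [C20] removed the primitivity hypothesis. Ivanov and Nie [IN24] treated the analogous pro-unipotent varieties of Coxeter type for other groups, under a mild condition on $p$. They prove concentration and irreducibility by separate arguments.

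The most streamlined earlier route I know is that of Ivanov–Nie [IN25] and Takaya [T26]; the latter treats generic characters for all $p$. It first shows that only a subvariety of half the depth contributes. It then computes the cohomology of a variety attached to a Heisenberg group. Finally it identifies the result with an induced Heisenberg–Weil representation, whose irreducibility is proved separately. Liu, Nie and Yu [LNY26] combine a similar reduction with a Mackey formula for virtual representations.

### 1.3. What is new

The new contribution is the proof. At finite level there is a variety $X_N$ with commuting actions of finite groups $T^F$ and $G^F$. The usual inner product computations study $(X_N\times X_N)/G^F$. We divide by $T^F$ instead, and compute every cohomology group of the generic part (Proposition 4).

This one computation replaces all four parts of Chan's argument. It needs no construction or classification of representations of $G^F$, no Heisenberg or Weil representation, no exponential sum, and no distinction by parity or characteristic.

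Several ingredients are borrowed, and are proved again here in the form needed.

- Killing an isotypic component by extending a finite group action to a connected group comes from [DL76, §6] and [L04]. So does the norm map used for this.
- Commutators between complementary depths are used in [L04], [IN25] and [LNY26].
- Lemma 3 is the argument of [C15, §6.2].
- The final comparison with $\rho_\theta$ is Henniart's argument [H93], as presented in [BW13, §1].

Proposition 4 is also analogous to the theorem of Bezrukavnikov and Chan [BC24] that generic parabolic induction is an equivalence. We do not use that theorem.

### 1.4. Results that we quote

A *variety* means the perfection of a quasi-projective variety over $\overline{\mathbb F}_q$. Perfection does not change étale cohomology, and it lets us treat both characteristics together. We omit Tate twists.

We use the Künneth formula, excision, proper base change, and the equality $H_c^*(\Gamma\backslash S)=H_c^*(S)^\Gamma$ for finite $\Gamma$. We also use four standard facts.

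- **(E1)** A $\mathbb G_a$-torsor $S'\to S$ gives natural isomorphisms $H_c^{i+2}(S')\cong H_c^i(S)$.
- **(E2)** A connected algebraic group acting on $S$ acts trivially on $H_c^*(S)$ [DL76, Cor. 6.5].
- **(E3)** If $S$ is the perfection of a smooth affine variety of pure dimension $d$, then $H_c^i(S)=0$ for $i<d$.
- **(E4)** Let $s,u$ be commuting automorphisms of $S$, with $s$ of finite order prime to $p$ and $u$ of $p$-power order. The alternating trace of $su$ on $H_c^*(S)$ equals that of $u$ on $H_c^*(S^s)$ [DL76, Thm. 3.2].

The remaining inputs concern $\rho_\theta$ and do not involve $X$. Call $x\in\mathcal O_L^\times$ *very regular* if its residue class generates the field $\mathbb F_{q^n}$ over $\mathbb F_q$.

- **(L1)** The two correspondences give a bijection between irreducible smooth representations of $D^\times$ and $n$-dimensional Weil–Deligne representations $\sigma\otimes\mathrm{Sp}(b)$ with $\sigma$ irreducible. This bijection is compatible with twists by characters. Jacquet–Langlands multiplies character values on regular elliptic elements by $(-1)^{n-1}$.
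- **(L2)** If $\theta$ has trivial Galois stabilizer, then $\operatorname{tr}\pi_\theta(x)=\pm\sum_\gamma\theta^\gamma(x)$ for all very regular $x$, with sign independent of $x$. This is [H92, §§1.5, 3.14]; see [BW13, Thm. 1.3]. Chan's proof rests on the same result.
- **(L3)** If moreover $\theta$ is trivial on $U_L^1$, then $\rho_\theta=\operatorname{Ind}_{L^\times U_D^1}^{D^\times}\theta$, where $\theta$ is extended trivially to the principal units $U_D^1$ [BH11].

We need (L3) only in the degenerate case $h=1$, where the relevant variety is a point.

## 2. The space and its homology

### Coordinates

For $m\in\mathbb Z$, let $\bar m\in\mathbb Z/n$ be the solution of $k\bar m\equiv m$. For each row $i$ there is a unique matrix
$$e_{i,m}=\pi^\nu E_{ij}\qquad\text{with}\qquad n\nu+k(j-i)=m.$$
Reading row and column indices modulo $n$, its column is $j=i+\bar m$. In particular, it is diagonal exactly when $n\mid m$. We have $\varpi=\sum_ie_{i,k}$. Writing $[a]$ for the Teichmüller lift of $a\in\overline{\mathbb F}_q$, we get
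$$e_{i,m}e_{j,l}=\begin{cases}e_{i,m+l}&\text{if } j=i+\bar m,\\0&\text{otherwise,}\end{cases}\qquad\qquad F([a]e_{i,m})=[a^q]e_{i+1,m}.\tag{1}$$

Every element of $A$ is uniquely a convergent sum $\sum_{m\gg-\infty}\sum_i[a_{i,m}]e_{i,m}$. Let $A_r$ be the lattice of sums involving only $m\ge r$. It is $F$-stable, and $A_rA_m\subset A_{r+m}$. On $\mathrm{gr}_m=A_m/A_{m+1}=\overline{\mathbb F}_q^{\,n}$ we have
$$F(a_1,\dots,a_n)=(a_n^q,a_1^q,\dots,a_{n-1}^q).$$
Hence, for $a\in \mathrm{gr}_m$,
$$F(a)-a\ \text{ is supported in the first coordinate}\iff a=(a_1,a_1^q,\dots,a_1^{q^{n-1}}).\tag{2}$$

The element $\Pi=\sum_ie_{i,1}$ lies in $D$ and satisfies $\Pi^n=\pi$ and $A_m=A_0\Pi^m$. It is a uniformizer of $D$, and $U_D^r=D\cap(1+A_r)$, for $r\ge1$, is the usual unit filtration.

Write $\lambda(g)=F(g)g^{-1}$ and $X^+=X\cap(1+A_1)$.

**Lemma 1.** *$X$ is the disjoint union of the translates $X^+\delta$, for $\delta\in U_D^1\backslash D^\times$.*

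*Proof.* Clearly $U_D^1$ preserves $X^+$, and $X^+\delta$ meets $X^+$ only if $\delta\in U_D^1$.

Let $x\in X$ and $y=\lambda(x)$. After multiplying $x$ on the right by a power of $\Pi$, we may assume $x\in A_0\smallsetminus A_1$. The matrix $F(x)-x=(y-1)x$ is supported in the first row. By (2), the image of $x$ in $\mathrm{gr}_0$ is $(a,a^q,\dots,a^{q^{n-1}})$ with $a\neq0$. So $x\in A_0^\times$ and $y\in A_0$.

Since $y-1$ has zero diagonal, it follows that $y\in1+A_1$. Thus $F(x)\equiv x \pmod{A_1}$, which gives $a\in\mathbb F_{q^n}$. Viewing $[a]$ in $L^\times\subset D^\times$, we obtain $x[a]^{-1}\in X^+$. ∎

### Truncations

For $r\ge0$ let $G_r=(1+A_1)/(1+A_{r+1})$. This is a connected unipotent group with coordinates $a_{i,m}$, $1\le m\le r$. For $r\geq1$ we identify $\mathrm{gr}_r$ with the central subgroup $\ker(G_r\to G_{r-1})$.

Let $T_r\subset G_r$ be the diagonal subgroup, and let $Y_r$ be the image of $\mathbf Y\cap(1+A_1)$. Then $T_r$ normalizes $Y_r$, and $T_r\cap Y_r=1$. The coordinates of $Y_r$ are the $a_{1,m}$ with $n\nmid m$, so it is an affine space of dimension $d_r=r-\lfloor r/n\rfloor$. Put
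$$X_r=\{x\in G_r:\lambda(x)\in Y_r\},\qquad B_r=T_r^F\backslash X_r.$$
The group $T_r^F=U_L^1/U_L^{\lfloor r/n\rfloor+1}$ acts freely on $X_r$ on the left, and $G_r^F=U_D^1/U_D^{r+1}$ acts on the right. By Lang's theorem, $X_r$ is finite étale over $Y_r$, so (E3) applies to it. We have $X^+=\varprojlim X_r$, and $X_0=B_0$ is a point.

**Lemma 2.** *For $r\ge1$, the map $X_r\to X_{r-1}$ is a torsor under the following subgroup $C_r\subset\mathrm{gr}_r$:*
$$C_r=\begin{cases}\{(b,b^q,\dots,b^{q^{n-1}})\}\cong\mathbb G_a&\text{if } n\nmid r,\\ \mathrm{gr}_r^F=\ker(T_r^F\to T_{r-1}^F)&\text{if } n\mid r.\end{cases}$$
*Consequently $B_r\to B_{r-1}$ is a $C_r$-torsor if $n\nmid r$, and an isomorphism if $n\mid r$.*

*Proof.* Lift $x\in X_{r-1}$ and $\lambda(x)\in Y_{r-1}$ to $\tilde x\in G_r$ and $\tilde y\in Y_r$ by appending zero coordinates. Then $\lambda(\tilde x)=\tilde yf(x)$ for a morphism $f\colon X_{r-1}\to\mathrm{gr}_r$. For $c\in\mathrm{gr}_r$,
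$$c\tilde x\in X_r\iff F(c)-c+f(x)\in Y_r\cap\mathrm{gr}_r.$$
The endomorphism $F-1$ of $\mathrm{gr}_r$ is étale and surjective. So $X_r\to X_{r-1}$ is a torsor under $(F-1)^{-1}(Y_r\cap\mathrm{gr}_r)$.

The group $Y_r\cap\mathrm{gr}_r$ is the first coordinate axis if $n\nmid r$, and is zero otherwise. With (2), this gives the stated $C_r$. The last assertion follows because $T_r^F$ acts freely and commutes with $C_r$. ∎

### Homology

We follow [L79] and [B12]. Put $H_i(X_r)=H_c^{2d_r-i}(X_r)$, with groups acting by pullback. By Lemma 2 and (E1), $H_i(X_{r-1})$ is identified with $H_i(X_r)$ if $n\nmid r$, and with $H_i(X_r)^{C_r}$ if $n\mid r$. Define
$$H_i(X^+)=\varinjlim_rH_i(X_r),\qquad H_i(X)=\bigoplus_{\delta\in U_D^1\backslash D^\times}H_i(X^+\delta),$$
where the homology of $X^+\delta$ is defined by translation. The identifications just given show that
$$H_i(X^+)^{U_L^h}=H_i(X_{n(h-1)}).\tag{3}$$

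Finally, $H_i(X)[\theta]$ is the largest quotient of $H_i(X)$ on which $L^\times$ acts by $\theta$. Equivalently, it is the $\theta$-eigenspace in the direct product of the $H_i(X^+\delta)$. The notation has to be read this way because $\pi$ permutes the summands freely.

For $k=1$, the variety $X_{n(h-1)}$ is the perfection of the variety called $X_h$ in [C15]; see §5.

## 3. The finite-level theorem

Fix $h\ge2$, and put $N=n(h-1)$ and $d=d_N=(n-1)(h-1)$. Write $G,T,Y,B$ for $G_N,T_N,Y_N,B_N$.

The subgroup $Z=\mathrm{gr}_N\subset T$ is central in $G$. Its first coordinate identifies $Z^F=U_L^{h-1}/U_L^h$ with $\mathbb F_{q^n}$. Call a character $\psi$ of $Z^F$ *generic* if the characters $b\mapsto\psi(b^{q^j})$, for $0\le j<n$, are distinct.

For a character $\chi$ of $T^F$, let
$$V_\chi=\bigoplus_iH_c^i(X_N)[\chi].$$
This is a graded representation of $G^F$. Since $Z$ is central, $Z^F\subset G^F$ acts on it by $\chi|_{Z^F}$.

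**Lemma 3.** *Let $\zeta\in\mathcal O_L^\times$ be a very regular Teichmüller element, and let $u\in T^F$. The alternating trace of $x\mapsto\zeta^{-1}x\zeta u$ on $V_\chi$ is $\chi(u)$. In particular, $V_\chi\ne0$ for every $\chi$.*

*Proof.* The diagonal entries of $\zeta$ are distinct modulo $\pi$. So the fixed locus of conjugation by $\zeta$ on $X_N$ is $X_N\cap T$, which equals $T^F$ because $T\cap Y=1$.

Let $t\in T^F$. By (E4), the alternating trace of $x\mapsto t\zeta^{-1}x\zeta u$ on $H_c^*(X_N)$ is the number of fixed points of $x\mapsto txu$ on $T^F$. This number is $|T^F|$ if $t=u^{-1}$, and $0$ otherwise. Multiply by $\chi(t)^{-1}$ and average over $t$. ∎

**Proposition 4.** *Let $\psi$ be generic. As representations of $G^F\times G^F$,*
$$\bigoplus_{\chi|_{Z^F}=\psi}V_{\chi^{-1}}\boxtimes V_\chi\ \cong\ \bigoplus_\tau\tau^\vee\boxtimes\tau,\tag{4}$$
*where $\tau$ runs over the irreducible representations of $G^F$ on which $Z^F$ acts by $\psi$. Moreover, the left side lies entirely in total degree $2d$.*

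*Proof.* Let $W=T^F\backslash(X_N\times X_N)$, for the diagonal action. Let $Z^F$ act on $W$ through the second copy of $G^F$. By the Künneth formula, the left side of (4) is $H_c^*(W)[\psi]$.

Write a point of $X_N\times X_N$ as $(x,xg)$. We have $\lambda(xg)=\lambda(x)\cdot x\lambda(g)x^{-1}$, and $Y$ is a group. Therefore
$$W=\{(x,g)\in B\times G:\ x\lambda(g)x^{-1}\in Y\}.$$
The condition is well defined for $x\in B$ because $T$ normalizes $Y$. An element $(g_1,g_2)\in G^F\times G^F$ acts by $(x,g)\mapsto(xg_1,g_1^{-1}gg_2)$.

*Step 1: the locus $\lambda(g)=1$.* This is the closed, stable subvariety $W_0=B\times G^F$. By Lemma 2 and (E1), $H_c^*(B)$ is the trivial one-dimensional representation, placed in degree $2d$. So $H_c^*(W_0)$ is the two-sided regular representation of $G^F$, placed in degree $2d$. Its $\psi$-part is the right side of (4).

By excision, it remains to prove that $H_c^*(W\smallsetminus W_0)[\psi]=0$. The map
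$$W\smallsetminus W_0\to G/Z,\qquad(x,g)\mapsto gZ$$
is $Z^F$-invariant. By proper base change and the Leray spectral sequence, it suffices to prove $H_c^*(S)[\psi]=0$ for each nonempty fibre $S$ over a closed point.

*Step 2: the fibres.* Choose $(x_0,g_0)\in S$ and put $w=\lambda(g_0)$. Then $w\ne1$, and $w$ is conjugate in $G$ to an element of $Y$. Conjugation by $G$ does not change the leading term of $w-1$. Hence
$$w\equiv1+[a]e_{1,m}\pmod{A_{m+1}},\qquad a\ne0,\quad n\nmid m,\quad 0<m<N.$$
In particular $w\notin Z$, so $g_0Z$ does not meet $G^F$. Writing $g=g_0z$, we get
$$S=\{(x,z)\in B\times Z:\ xwx^{-1}\lambda(z)\in Y\}.$$

Put $r=N-m$, and note that $n\nmid r$. The images of $1+A_{r+1}$ and $1+A_m$ commute in $G$, so $xwx^{-1}$ depends only on the image of $x$ in $G_r$. Thus $S$ is the pullback, along $B\to B_r$, of the subvariety $S'\subset B_r\times Z$ defined by the same condition. By Lemma 2 and (E1), it suffices to prove $H_c^*(S')[\psi]=0$.

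*Step 3: an action of $\mathbb G_a$ on $S'$.* Let $s\in\{1,\dots,n-1\}$ represent $\bar m$, so that $\bar r=-s$. Write $Z$ additively, and put $v=e_{1,N}-e_{1+s,N}\in Z$.

Let $c=(c_1,\dots,c_n)\in C_r$, lifted in any way to $G$. The element $w'=xwx^{-1}$ has the same leading term as $w$. Since $r+m=N$, the commutator $cw'c^{-1}w'^{-1}$ is the element of $Z$ represented by $(c-1)(w'-1)-(w'-1)(c-1)$. By (1),
$$cw'c^{-1}w'^{-1}=-a\,c_{1+s}\,v.$$
Therefore $(x,z)\mapsto(cx,z+z')$ preserves $S'$ whenever $c\in C_r$ and $z'\in Z$ satisfy
$$F(z')-z'=a\,c_{1+s}\,v.\tag{5}$$

For $b\in\overline{\mathbb F}_q$, put
$$z(b)=\sum_{j=0}^{n-1}F^j(bv),\qquad\text{so that}\qquad F(z(b))-z(b)=(b^{q^n}-b)\,v.$$
Let $c(b)$ be the unique element of $C_r$ whose $(1+s)$-th coordinate is $(b^{q^n}-b)/a$. Both $b\mapsto z(b)$ and $b\mapsto c(b)$ are homomorphisms of perfect algebraic groups, and together they satisfy (5). So they define an action of $\mathbb G_a$ on $S'$.

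If $b\in\mathbb F_{q^n}$, then $c(b)=0$, and $z(b)$ is the element of $Z^F$ with first coordinate $b-b^{q^{n-s}}$. By (E2), all these elements of $Z^F$ act trivially on $H_c^*(S')$. Since $\psi$ is generic, it is nontrivial on one of them. Hence $H_c^*(S')[\psi]=0$. ∎

**Theorem B.** *If $\psi=\chi|_{Z^F}$ is generic, then $V_\chi$ is irreducible and lies in degree $d$.*

*Proof.* By Lemma 3, $V_{\chi^{-1}}$ contains an irreducible representation $\tau^\vee$, say in degree $j$. Then $\tau^\vee\boxtimes V_\chi$ lies in the component of (4) that is $\tau^\vee$-isotypic for the first copy of $G^F$. That component is $\tau^\vee\boxtimes\tau$, in degree $2d$.

Since $V_\chi\ne0$ by Lemma 3, we get $V_\chi\cong\tau$, in degree $2d-j$. By (E3), both $j\ge d$ and $2d-j\ge d$. So $j=d$. ∎

Applying this to $\chi^{-1}$ as well gives $V_{\chi^{-1}}\cong V_\chi^\vee$. So (4) also shows that $\chi\mapsto V_\chi$ is a bijection from the characters of $T^F$ above $\psi$ to the irreducible representations of $G^F$ above $\psi$.

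## 4. Proof of Theorem A

Let $\theta$ be primitive of level $h$. Put $\chi=\theta|_{U_L^1}$, $N=n(h-1)$ and $d=(n-1)(h-1)$.

The subgroup $J=L^\times U_D^1$ consists of the elements of $D^\times$ whose $\Pi$-adic valuation is divisible by $n$. It is normal of index $n$, with coset representatives $1,\varpi,\dots,\varpi^{n-1}$. Conjugation by $\varpi$ induces $\varphi$ on $L$.

### Passing from $X_N$ to $X$

Conjugation by $L^\times$ preserves $X^+$. So the stabilizer of $X^+$ in $L^\times\times D^\times$ is $\Gamma=\{(t,\delta):t\delta\in U_D^1\}$. By Lemma 1, $H_i(X)$ is compactly induced from the representation $H_i(X^+)$ of $\Gamma$.

We have $(L^\times\times1)\Gamma=L^\times\times J$ and $(L^\times\times1)\cap\Gamma=U_L^1\times1$. Taking $\theta$-coinvariants and using (3) gives
$$H_i(X)[\theta]=\operatorname{Ind}_J^{D^\times}H_c^{2d-i}(X_N)[\chi].\tag{6}$$
Here $tu\in J$, with $t\in L^\times$ and $u\in U_D^1$, acts as $\theta(t)$ times pullback along $x\mapsto t^{-1}xtu$.

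If $h=1$, then $X_N$ is a point, and Theorem A follows from (6) and (L3).

Assume from now on that $h\ge2$. Primitivity says that $\chi|_{Z^F}$ is generic. By Theorem B, (6) vanishes for $i\ne d$. The remaining representation $\eta=\operatorname{Ind}_J^{D^\times}V_\chi$ has three properties.

**(a)** It is irreducible. Indeed, the $n$ conjugates of $V_\chi$ under the powers of $\varpi$ are irreducible, and $U_L^{h-1}$ acts on them by distinct characters.

**(b)** Its central character is $\theta|_{K^\times}$. If $\epsilon$ is an unramified character of $K^\times$ of order $n$, then $\eta\cong\eta\otimes(\epsilon\circ\operatorname{Nrd})$, because $\epsilon\circ\operatorname{Nrd}$ is trivial on $J$.

**(c)** For very regular $x$, we have $\operatorname{tr}\eta(x)=(-1)^d\sum_\gamma\theta^\gamma(x)$. To see this, write $x=\zeta u$ with $\zeta$ Teichmüller and $u\in U_L^1$. By Lemma 3 and Theorem B, the trace of $x$ on $V_\chi$ is $(-1)^d\theta(\zeta)\chi(u)=(-1)^d\theta(x)$. Now sum over the conjugates of $x$ by $1,\varpi,\dots,\varpi^{n-1}$.

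### Identifying $\eta$

Let $\sigma\otimes\mathrm{Sp}(b)$ be the parameter of $\eta$ given by (L1). By (b), $\sigma\cong\sigma\otimes\epsilon$. Taking determinants gives $\epsilon^{\dim\sigma}=1$, so $\dim\sigma=n$. By Clifford theory, $\sigma$ is induced from a character of $W_L$. Hence $\eta\cong\rho_{\theta'}$ for some $\theta'$ with trivial Galois stabilizer. Comparing central characters gives $\theta'=\theta$ on $K^\times$.

By (c), (L1) and (L2), there is a sign $\kappa$ such that
$$\sum_\gamma\theta^\gamma(x)\,\theta^\gamma(u)=\kappa\sum_\gamma\theta'^\gamma(x)\,\theta'^\gamma(u)$$
for all very regular $x$ and all $u\in U_L^1$. The $n$ characters $\theta^\gamma|_{U_L^1}$ are distinct. By linear independence of characters, we may replace $\theta'$ by a Galois conjugate so that $\theta'=\theta$ on $U_L^1$. Comparing coefficients then shows that $\mu=\theta/\theta'$ takes the value $\kappa$ on every very regular element.

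Let $\zeta$ be the Teichmüller lift of a generator of $\mathbb F_{q^n}^\times$. Both $\zeta$ and $\zeta^2$ are very regular, because the multiplicative group of a proper subfield containing $\mathbb F_q$ has index at least $q+1>2$. So $\mu(\zeta)=\mu(\zeta^2)$, and $\mu(\zeta)=1$.

Since $K^\times$, $U_L^1$ and $\zeta$ generate $L^\times$, we conclude that $\theta'=\theta$. Thus $\eta\cong\rho_\theta$. ∎

In particular, the representations $H_d(X)[\theta]$ for different invariants $k/n$ are Jacquet–Langlands transfers of one another.

## 5. The degree stated in the 2015 preprint

This section is not needed for Theorem A.

### Why the correction is necessary

In [C15, §7.1], the ring of integers of $D$ is taken to be $\mathcal O_L[\varpi]$. Accordingly, $X$ is described there as a union of pieces $\widetilde X^{(m)}$. The piece $\widetilde X^{(0)}$ consists of matrices with integral entries and unit determinant. The other pieces are its translates by nontrivial monomials in $\varpi$ and $\pi$, and their determinants are not units.

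Suppose $k>1$. The nonzero entry in the first row of $\Pi$ is $\pi^\nu$, where $n\nu+k(j-1)=1$ and $j\geq2$. So $\nu<0$. The point $1+\Pi\in U_D^1\subset X$ therefore has unit determinant and a non-integral entry. It lies in none of the pieces, although $1$ lies in $\widetilde X^{(0)}$. The union of the pieces is thus a proper subset of $X$, and it is not stable under $D^\times$.

Dimensions give a second check. The space computed in [C15, Prop. 7.1(c)] has dimension $n\,q^{n(n-1)(h-k)^+/2}$. But $\dim\rho_\theta=n\dim V_\chi$. By (4), the mean of $(\dim V_\chi)^2$ over the $\chi$ above a generic $\psi$ is
$$|G^F|/|T^F|=q^{n(n-1)(h-1)}.$$
So for every $k>1$ and $h\ge2$, there are primitive $\theta$ for which that space is too small to be $\rho_\theta$.

### Chan's varieties for the smaller order

The number $(n-1)(h-k)^+$ is the correct degree for the finite-level varieties defined in [C15, §2.1]. Our argument proves this too.

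Let $h\ge2$, $N=n(h-1)$ and $\Sigma=n\mathbb Z_{\ge0}+k\mathbb Z_{\ge0}$. Let $R$ be the $\mathcal O_{\breve K}$-span of the $e_{i,m}$ with $m\in\Sigma$. Let $I\subset R$ be the span of those for which $N-m\notin\Sigma$. By (1), $R$ is an $F$-stable ring and $I$ is an $F$-stable ideal. Put
$$G'=(1+R\cap A_1)/(1+I),\qquad X'=\{x\in G':\lambda(x)\in Y'\},$$
where $Y'$ is the image of $\mathbf Y\cap(1+R\cap A_1)$.

The graded pieces of $G'$ are the $\mathrm{gr}_m$ with $m$ in
$$M=\{m>0:\ m\in\Sigma,\ N-m\in\Sigma\}=\{n,2n,\dots,N\}\cup\{n\nu+kj:\ 0<j<n,\ 0\le\nu<h-k\}.$$
Thus $R/I$ is Chan's matrix ring $\mathrm{Mat}_{h,k}$, and $\dim Y'=(n-1)(h-k)^+$.

Her variety $X_h$ consists of the $x\in G'$ such that $F(x)$ and $x$ agree outside the first row, and $\det x$ is $\varphi$-fixed modulo $\pi^h$. The first condition says that $\lambda(x)$ agrees with $1$ outside the first row. Its $(1,1)$ entry is then $\det\lambda(x)=\varphi(\det x)/\det x$, and the second condition says that this entry is $1$. So $X'$ is the perfection of her $X_h$. When $k=1$, it is our $X_N$.

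**Theorem B′** ([C15, Thm. 6.3]). *Let $\chi$ be a character of $U_L^1/U_L^h$ that is generic on $U_L^{h-1}/U_L^h$. Then $H_c^*(X')[\chi]$ is an irreducible representation of $G'^F$, lying in degree $(n-1)(h-k)^+$. Distinct such $\chi$ give non-isomorphic representations.*

*Proof.* Apply the proofs of Lemma 2 and §3 to $G'$, with $d=\dim Y'$. The rules (1) and the groups $T$ and $Z$ are unchanged. The steps of the tower with $r\notin M$ are isomorphisms. The only further requirement is that the group $C_{N-m}$, used in Step 3 of Proposition 4, occurs in the tower. It does, because $m\in M$ and $m<N$ imply $N-m\in M$. ∎

## References

- **[B12]** M. Boyarchenko, *Deligne–Lusztig constructions for unipotent and $p$-adic groups*, arXiv:1207.5876.
- **[BC24]** R. Bezrukavnikov and C. Chan, *Generic character sheaves on parahoric subgroups*, arXiv:2401.07189.
- **[BH11]** C. J. Bushnell and G. Henniart, *Explicit functorial correspondences for level zero representations of $p$-adic linear groups*, J. Number Theory 131 (2011), 309–331.
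- **[BW13]** M. Boyarchenko and J. Weinstein, *Geometric realization of special cases of local Langlands and Jacquet–Langlands correspondences*, arXiv:1303.5795.
- **[BW16]** M. Boyarchenko and J. Weinstein, *Maximal varieties and the local Langlands correspondence for $GL(n)$*, J. Amer. Math. Soc. 29 (2016), 177–236.
- **[C14]** C. Chan, *Deligne–Lusztig constructions for division algebras and the local Langlands correspondence*, arXiv:1406.6122.
- **[C15]** C. Chan, *Deligne–Lusztig constructions for division algebras and the local Langlands correspondence, II*, arXiv:1505.07185. All references are to the version of May 2015.
- **[C20]** C. Chan, *The cohomology of semi-infinite Deligne–Lusztig varieties*, J. reine angew. Math. 768 (2020); arXiv:1606.01795.
- **[DL76]** P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.
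- **[H92]** G. Henniart, *Correspondance de Langlands–Kazhdan explicite dans le cas non ramifié*, Math. Nachr. 158 (1992), 7–26.
- **[H93]** G. Henniart, *Correspondance de Jacquet–Langlands explicite I. Le cas modéré de degré premier*, Séminaire de Théorie des Nombres, Paris 1990–91, Progr. Math. 108 (1993), 85–114.
- **[IN24]** A. B. Ivanov and S. Nie, *The cohomology of $p$-adic Deligne–Lusztig schemes of Coxeter type*, arXiv:2402.09017.
- **[IN25]** A. B. Ivanov and S. Nie, *Convex elements and cohomology of deep level Deligne–Lusztig varieties*, arXiv:2503.13412.
- **[L79]** G. Lusztig, *Some remarks on the supercuspidal representations of $p$-adic semisimple groups*, Proc. Sympos. Pure Math. 33, Part 1 (1979), 171–175.
- **[L04]** G. Lusztig, *Representations of reductive groups over finite rings*, Represent. Theory 8 (2004), 1–14.
- **[LNY26]** B. Liu, S. Nie and Z. Yu, *Deep level Deligne–Lusztig representations of convex type*, arXiv:2611.39676.
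- **[T26]** Y. Takaya, *Characteristic-free approaches around Yu's construction*, arXiv:2605.03638.
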